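\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The complexity threshold for coalescence of a minimal shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37B15, 68R15}

\begin{abstract}
A minimal system is coalescent if each of its endomorphisms is invertible. Minimal shifts of linear growth have this property, but some minimal shifts of zero entropy do not. We show that the transition takes place exactly at quadratic growth. A shift with a surjective, noninvertible endomorphism of range $R$ has at least $n^2/(24R)-O(n)$ words of length $n$, and our main result is that for every $R$ this bound is attained, up to an absolute constant, by a regular Toeplitz shift. Quadratic growth is also the threshold at which two minimal shifts can be factors of each other without being conjugate. For minimal shifts of zero entropy, we further show that every endomorphism is almost one-to-one.
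\end{abstract}

\maketitle

\section{Complexity and coalescence}

An \emph{endomorphism} of a subshift $(X,\sigma)$ is a continuous map $\varphi\colon X\to X$ that commutes with the shift $\sigma$. When $X$ is minimal every endomorphism is onto, and following Auslander~\cite{Aus}, we call $X$ \emph{coalescent} if every endomorphism is also one-to-one. Equivalently, $X$ is not conjugate to any of its proper factors. Parry and Walters~\cite{PW} found minimal homeomorphisms that are not coalescent. Symbolic examples came much later, when Downarowicz~\cite{Dow} constructed a regular Toeplitz shift with a noninvertible endomorphism. In particular, zero entropy does not imply coalescence.

The picture is different when the complexity $P_X(n)$, the number of words of length $n$ in $X$, grows slowly. Coalescence holds for linearly recurrent shifts~\cite{Dur}, for minimal shifts of linear growth~\cite{CQY,DDMP}, and for minimal shifts of finite topological rank~\cite{Esp}. Donoso, Durand, Maass and Petite~\cite{DDMP2} studied the relation between coalescence and complexity for Toeplitz shifts. They treated the case of subquadratic growth, and they showed that a coalescent shift can have positive entropy, so that coalescence gives no upper bound on the complexity. This leaves the problem of how slowly the complexity of a minimal shift can grow when coalescence fails. As far as we know, it had not been determined whether polynomial growth is possible.

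We solve this problem. The lower bound requires no hypothesis on the shift:

\begin{theorem}\label{th:lower}
If a subshift $(X,\sigma)$ has a surjective, noninjective endomorphism of range $R\geq 1$, then
$$
\liminf_{n\to\infty}\frac{P_X(n)}{n^2}\geq\frac{1}{24R}.
$$
In particular, a minimal shift with $\liminf_{n\to\infty}P_X(n)/n^2=0$ is coalescent.
\end{theorem}

\noindent Our main theorem is that this is sharp, both in $n$ and in $R$:

\begin{theorem}\label{th:example}
There is a constant $C$ such that for every $R\geq1$, some regular Toeplitz shift $(X,\sigma)$ has a noninjective endomorphism of range $R$ and satisfies
$$
\limsup_{n\to\infty}\frac{P_X(n)}{n^2}\leq\frac{C}{R}.
$$
\end{theorem}

These shifts are minimal and uniquely ergodic. Letting $R$ grow, we see that no bound of the form $P_X(n)\leq\varepsilon n^2$ for large $n$ forces coalescence. The same threshold governs the topological form of weak isomorphism:

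\begin{theorem}\label{th:weak}
There are two Toeplitz shifts of complexity $O(n^2)$ that are factors of each other and are not conjugate. On the other hand, if two subshifts $X$ and $Y$ are factors of each other and $\liminf_{n\to\infty}P_X(n)/n^2=0$, then they are conjugate.
\end{theorem}

\noindent Above the threshold, a weaker form of injectivity survives:

\begin{theorem}\label{th:almost}
If $(X,\sigma)$ is a minimal shift of zero entropy and $\varphi$ is an endomorphism of $X$, then a residual set of points of $X$ have exactly one preimage under $\varphi$.
\end{theorem}

Our starting point is the counting principle that Cyr and Kra~\cite{CK} used to study automorphism groups: if words fail to extend uniquely at every scale, then the complexity is forced to grow. An endomorphism of range $R$ maps words of length $n+2R$ to words of length $n$, and the extensions of a word by $R$ letters on each side are its preimages under the identity, viewed as a code of range $R$. We apply the principle to preimages under an arbitrary endomorphism. This gives Theorem~\ref{th:almost} at once, and it gives Theorem~\ref{th:lower} after we count the words that are merged because of a single pair of points with the same image. The qualitative conclusion of Theorem~\ref{th:lower} can also be reached through the periodicity of planar arrays of low complexity, which is the route taken for automorphisms in~\cite{CK2}. The argument here is direct and gives the dependence on $R$.

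The principal contribution is the construction for Theorem~\ref{th:example}. We build a planar array in which each symbol is determined by its neighbors to the left and below, and read it along diagonals. This way of obtaining a block code is due to Kari~\cite{Kari}, and the hierarchy of lines in the array is in the spirit of Robinson's tiling~\cite{Rob}. Two features are specific to our setting. The horizontal and vertical periods are coprime but of comparable size, which makes the diagonals minimal while keeping the complexity quadratic. Also, lines recognize the adjacent level of the hierarchy through a rule that overwrites information, and this rule is the source of noninjectivity.

Several questions remain. We do not know if the entropy hypothesis can be removed from Theorem~\ref{th:almost}, or even if a minimal shift can have an endomorphism that is everywhere two-to-one. We also do not know the best constant in Theorem~\ref{th:lower}.

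\section{Background and notation}

\subsection{Subshifts}
Let $\A$ be a finite set and give $\A^\Z$ the product topology. The shift is defined by $(\sigma x)_n=x_{n+1}$, and a \emph{subshift} is a nonempty closed set $X\subset\A^\Z$ with $\sigma X=X$. We write $\CL_n(X)$ for the set of words of length $n$ that occur in points of $X$, so that $P_X(n)=|\CL_n(X)|$. The subshift has \emph{zero entropy} if $\log P_X(n)=o(n)$. It is \emph{minimal} if every orbit is dense, in which case each word of $X$ occurs in all sufficiently long words of $X$. We use the following form of a theorem of Morse and Hedlund.

\begin{theorem}[Morse--Hedlund~\cite{MH}]\label{th:MH}
If at most $n$ distinct words of length $n$ occur in $x\in\A^\Z$, then $\sigma^px=x$ for some $1\leq p\leq n$.
\end{theorem}

\subsection{Endomorphisms}
A \emph{factor map} between subshifts is a continuous surjection commuting with the shift, and a bijective factor map is a \emph{conjugacy}. By the Curtis--Hedlund--Lyndon Theorem~\cite{Hed}, every endomorphism $\varphi$ of $X$ has a \emph{range}, meaning an integer $R\geq1$ such that $\varphi(x)_0$ is a function of $x_{-R}\cdots x_R$. Once $R$ is fixed, $\varphi$ induces for each $n>2R$ a map $\CL_n(X)\to\CL_{n-2R}(X)$, which we also denote by $\varphi$. This map is onto if $\varphi\colon X\to X$ is onto.

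\begin{definition}
Given $\varphi$ and $R$, a word $w\in\CL_n(X)$ is \emph{merging} if some other word of $\CL_n(X)$ has the same image as $w$. We let $M(n)$ denote the number of merging words of length $n$.
\end{definition}

A fiber with $r\geq2$ elements contributes $r$ to $M(n)$, and $r-1\geq r/2$. Hence if $\varphi$ is onto, then
\begin{equation}\label{eq:loss}
P_X(n)-P_X(n-2R)\geq M(n)/2\quad\text{for all }n>2R.
\end{equation}

\subsection{Toeplitz shifts}
A position $n$ of $x\in\A^\Z$ is \emph{$q$-periodic} if $x_{n+jq}=x_n$ for all $j\in\Z$. The sequence $x$ is \emph{Toeplitz} if every position is $q$-periodic for some $q\geq 1$, and it is \emph{regular} if moreover the supremum over $q$ of the density of the $q$-periodic positions is $1$. A (regular) \emph{Toeplitz shift} is the orbit closure of a (regular) Toeplitz sequence. The following facts can be found in~\cite{Dow2}. Toeplitz shifts are minimal, and regular ones are uniquely ergodic. The maximal equicontinuous factor of a Toeplitz shift $X$ is a minimal rotation of a compact abelian group $G$, and the factor map $\rho\colon X\to G$ has a fiber consisting of a single point. We record a well known consequence:

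\begin{lemma}\label{lem:commute}
Any two endomorphisms $\theta$ and $\tau$ of a Toeplitz shift commute.
\end{lemma}

\begin{proof}
Each endomorphism descends to a continuous map of $G$ commuting with a minimal rotation, and such a map is a translation. Thus there is $g\in G$ with $\rho(\theta\tau x)=\rho(x)+g=\rho(\tau\theta x)$ for all $x$. Choose $x$ such that the fiber over $\rho(x)+g$ is a single point. Then $\theta\tau$ and $\tau\theta$ agree on the orbit of $x$, which is dense.
\end{proof}

\section{Constraints on endomorphisms}

We begin with the case of zero entropy, where it suffices to find long words that are not merging.

\begin{proof}[Proof of Theorem~\ref{th:almost}]
Let $R$ be a range for $\varphi$. If every word of length $n$ is merging, then $P_X(n)\geq2P_X(n-2R)$ by~\eqref{eq:loss}. Since the entropy is zero, this fails for infinitely many $n$. Hence there are arbitrarily long words $u$ of $X$ with exactly one preimage word. If such a $u$ occurs in $z\in X$ on an interval $I$, then all points of $\varphi^{-1}(z)$ agree on $I$.

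Let $O_k$ be the interior of the set of $z\in X$ whose preimages all agree on $[-k,k]$. Fix $l\geq k$ and $w\in\CL_{2l+1}(X)$. By minimality, $w$ occurs in one of the words $u$ above. Position $u$ so that this occurrence of $w$ lies on $[-l,l]$. The resulting cylinder set is nonempty and open, and it is contained both in $O_k$ and in the cylinder set of $w$. Thus each $O_k$ is dense, and every point of the residual set $\bigcap_kO_k$ has exactly one preimage.
\end{proof}

For Theorem~\ref{th:lower} we need many merging words at every scale. The next lemma deals with periodic points, and is immediate for an infinite minimal shift.

\begin{lemma}\label{lem:pair}
Let $\varphi$ be a surjective, noninjective endomorphism of a subshift $X$. For every $n\in\N$, there are distinct $x,y\in X$ such that $\varphi(x)=\varphi(y)$ and $\sigma^px\neq x$ for all $1\leq p\leq n$.
\end{lemma}

\begin{proof}
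Take two distinct points with the same image. Since $\varphi$ is injective on the set of its periodic points, one of the two, say $x^{(0)}$, is not periodic under $\varphi$. If it is not periodic under $\sigma$, we are done. Otherwise, choose points $x^{(k)}$ with $\varphi(x^{(k+1)})=x^{(k)}$ for all $k\geq0$. They are pairwise distinct, as $x^{(0)}$ is not periodic under $\varphi$.

Let $p_k\in\N\cup\{\infty\}$ be the least period of $x^{(k)}$ under $\sigma$, and set $n'=\max\{n,p_0\}$. Only finitely many points have period at most $n'$, and so there is $k$ with $p_k\leq n'<p_{k+1}$. The points $x=x^{(k+1)}$ and $y=\sigma^{p_k}x$ are distinct, and both are mapped to $x^{(k)}$.
\end{proof}

\begin{lemma}\label{lem:merge}
If $\varphi$ is a surjective, noninjective endomorphism of range $R$, then $M(n)\geq\lfloor n/3\rfloor$ for all $n>2R$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be given by Lemma~\ref{lem:pair}. If $x$ and $y$ differ somewhere in an interval of length $n$, then the two words they carry on that interval are merging. So if they agree on no interval of length $n$, every word of length $n$ in $x$ is merging, and $M(n)>n$ by Theorem~\ref{th:MH}.

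Otherwise, some interval of agreement of length $n$ is adjacent to a position of disagreement. The two sides are symmetric, and so after shifting we can assume that $x$ and $y$ agree on $[-n,-1]$ and that $x_0\neq y_0$. Set $m=\lfloor n/3\rfloor$. For $-n<i\leq-n+m$, the words $x_i\cdots x_{i+n-1}$ and $y_i\cdots y_{i+n-1}$ contain the position $0$ and so are merging. It suffices to show that either these $m$ words of $x$ or these $m$ words of $y$ are pairwise distinct.

Suppose not. Then there are $0<p,q<m$ such that $x_t=x_{t-p}$ and $y_t=y_{t-q}$ for all $-n+m\leq t\leq0$. Both $-p$ and $-q$ lie in this range of $t$, and $p+q\leq n$. Therefore
$$
x_0=x_{-p}=y_{-p}=y_{-p-q}=x_{-p-q}=x_{-q}=y_{-q}=y_0,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By~\eqref{eq:loss} and Lemma~\ref{lem:merge}, for all $n>2R$ we have $P_X(n)-P_X(n-2R)\geq(n-2)/6$. Summing this over the lengths $n,n-2R,n-4R,\dots$ that exceed $2R$ gives $P_X(n)\geq n^2/(24R)-O(n)$.
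\end{proof}

\section{A shift at the threshold}

In this section $x$ and $y$ denote integers, and points of $\Z^2$ are called \emph{sites}. \emph{Column} $x$ is the set $\{x\}\times\Z$, \emph{row} $y$ is the set $\Z\times\{y\}$, and a \emph{line} is a row or a column. We write $\one[E]$ for the truth value, in $\{0,1\}$, of a statement $E$.

\subsection{Levels and labels}
For $k\geq0$, let $A_k=5^k$ and let $B_k$ be the largest power of $2$ not exceeding $5^k$. Then $5^k/2<B_k\leq5^k$ and $B_{k+1}/B_k\in\{4,8\}$. The \emph{levels} of column $x$ and of row $y$ are
$$
\ell(x)=\max\{k\colon A_k\text{ divides }3x-1\},\qquad
\ell'(y)=\max\{k\colon B_k\text{ divides }3y-1\}.
$$
The columns of level at least $k$ form one residue class modulo $A_k$, and the rows of level at least $k$ form one residue class modulo $B_k$. If $\ell(x)>m$ and $5\nmid t$, then $\ell(x+tA_m)=m$. If $\ell'(y)>m$, then $\ell'(y\pm B_m)=m$. In particular, there are rows and columns of every level.

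A column $x$ of level $m$ has two \emph{labels}, and a row $y$ of level $m$ has one:
\begin{gather*}
a(x)=\one[\ell(x+A_m)=m+2],\qquad c(x)=\one[\ell(x+3A_m)=m+2],\\
b(y)=\one[\ell'(y+B_m)=m+2].
\end{gather*}
Suppose that $i\geq1$ and $\ell(x)\geq i$. Then the nearest column to the left of $x$ of level at least $i-1$ is $x-A_{i-1}$, and
\begin{equation}\label{eq:previous}
\ell(x-A_{i-1})=i-1,\qquad a(x-A_{i-1})=\one[\ell(x)=i+1].
\end{equation}
The same holds for rows, with $\ell'$, $B_{i-1}$ and $b$ in place of $\ell$, $A_{i-1}$ and $a$.

For $k\geq2$, say that a line is \emph{$k$-high} if its level is at least $k$. With $\|\cdot\|$ denoting the supremum norm on $\Z^2$, define
\begin{gather*}
Q_k=\{u\colon\|u\|\leq5^{k-1}/2\},\qquad Q'_k=\{u\colon\|u\|\leq5^{k-1}/4\},\\
\Lambda_k=A_{k+2}\Z\times B_{k+2}\Z.
\end{gather*}

\begin{lemma}\label{lem:lines}
Let $k\geq2$.
\begin{enumerate}
\item Translation by an element of $\Lambda_k$ takes $k$-high lines to $k$-high lines, and it preserves the level and the labels of every other line.
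\item A translate of $Q_k$ meets at most one $k$-high row and at most one $k$-high column. It meets at most two rows and at most two columns of level at least $k-1$.
\item The set $Q_k$ meets no $k$-high line.
\end{enumerate}
\end{lemma}

\begin{proof}
The labels of a line of level $m$ depend only on its coordinate modulo $A_{m+3}$ or $B_{m+3}$, which gives (1). Two sites in a translate of $Q_k$ are at distance at most $5^{k-1}$, and this is less than both $B_k$ and $2B_{k-1}$. Since $A_j\geq B_j$ for all $j$, this gives (2). The coordinate $t$ of a $k$-high line satisfies $|3t-1|>5^k/2$, and so $|t|>5^k/6-1/3\geq5^{k-1}/2$, which gives (3).
\end{proof}

\subsection{Signals}
Rows carry two binary \emph{signals} $h$ and $s$, and columns carry one binary signal $v$. Informally, a row remembers the labels of the last column that it crossed with $v=1$, and a column remembers the label of the last row that it crossed with $h=1$. The signal $s$ is never read.

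To be precise, let $(x,y)$ be a site and set $i=\ell'(y)$ and $j=\ell(x)$. If $i=0$, put $h(x,y)=\one[j=1]$ and $s(x,y)=0$. If $i\geq1$, let $x^*$ be the largest integer less than $x$ with $\ell(x^*)\geq i-1$, and put
\begin{equation}\label{eq:row}
x^\circ=\begin{cases}x^*-A_{i-1}&\text{if }\ell(x^*)\geq i\text{ and }v(x^*,y)=0,\\ x^*&\text{otherwise,}\end{cases}
\qquad
\begin{aligned}h(x,y)&=a(x^\circ),\\ s(x,y)&=c(x^\circ).\end{aligned}
\end{equation}
Symmetrically, if $j=0$, put $v(x,y)=\one[i=1]$. If $j\geq1$, let $y^*$ be the largest integer less than $y$ with $\ell'(y^*)\geq j-1$, and put
\begin{equation}\label{eq:column}
y^\circ=\begin{cases}y^*-B_{j-1}&\text{if }\ell'(y^*)\geq j\text{ and }h(x,y^*)=0,\\ y^*&\text{otherwise,}\end{cases}
\qquad v(x,y)=b(y^\circ).
\end{equation}

This definition is recursive. When $i\geq1$ and $\ell(x^*)\geq i$, we say that the evaluation of $h$ or $s$ at $(x,y)$ \emph{calls} the evaluation of $v$ at $(x^*,y)$. When $j\geq1$ and $\ell'(y^*)\geq j$, the evaluation of $v$ at $(x,y)$ calls that of $h$ at $(x,y^*)$. There are no other calls, and so each evaluation starts a single chain of calls, which depends only on the levels of the lines. The \emph{level} of an evaluation is the level of the line carrying the signal.

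\begin{lemma}\label{lem:chain}
Let $k\geq2$ and $z\in\Z^2$. A chain starting at a site of $z+Q'_k$ either ends or reaches an evaluation of level at least $k$ after finitely many calls, and up to and including that point it stays in $z+Q_k$. Every chain is finite, and so $h$, $s$ and $v$ are well defined.
\end{lemma}

\begin{proof}
An evaluation of level $i$ can only call an evaluation of level at least $i$, at distance at most $5^{i-1}$. If the called evaluation has level exactly $i$, then it is located at the crossing of two lines of level $i$, and by~\eqref{eq:previous} it makes no call. Thus the evaluations in a chain that make a call have strictly increasing positive levels. Those of level less than $k$ together move the site by at most
$$
1+5+\dots+5^{k-2}<5^{k-1}/4,
$$
proving the first statement. Every site lies in $Q'_k$ for some $k$, and by Lemma~\ref{lem:lines}(3) a chain starting there cannot reach level $k$.
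\end{proof}

We next check that the signals behave according to the informal description.

\begin{lemma}\label{lem:rule}
Let $(x,y)$ be a site, with $i=\ell'(y)$ and $j=\ell(x)$. If $i\geq1$, then
$$
(h,s)(x+1,y)=\begin{cases}(a(x),c(x))&\text{if }v(x,y)=1,\\(h,s)(x,y)&\text{if }v(x,y)=0,\end{cases}
$$
and the second case occurs whenever $j\leq i-2$. If $j\geq1$, then
$$
v(x,y+1)=\begin{cases}b(y)&\text{if }h(x,y)=1,\\v(x,y)&\text{if }h(x,y)=0,\end{cases}
$$
and the second case occurs whenever $i\leq j-2$.
\end{lemma}

\begin{proof}
The two statements have the same proof, and we give the first. Observe that
\begin{equation}\label{eq:visible}
v(x,y)=\one[i=j+1]\quad\text{whenever }i>j.
\end{equation}
For $j=0$ this is the definition. For $j\geq1$, the row version of~\eqref{eq:previous} shows that $y^\circ=y^*=y-B_{j-1}$ and that this row has label $\one[i=j+1]$.

If $j\leq i-2$, then $v(x,y)=0$ by~\eqref{eq:visible}. The column $x^*$ in~\eqref{eq:row} is the same for $x$ and for $x+1$, and so the signals do not change.

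If $j=i-1$, then $v(x,y)=1$ by~\eqref{eq:visible}. Applying~\eqref{eq:row} at $(x+1,y)$ returns the labels of $x$.

If $j\geq i$, then~\eqref{eq:row} at $(x+1,y)$ returns the labels of $x$ when $v(x,y)=1$, and the labels of $x-A_{i-1}$ when $v(x,y)=0$. By~\eqref{eq:previous}, the labels of $x-A_{i-1}$ are the signals $(h,s)(x,y)$.
\end{proof}

\subsection{The array}
Define an array $\eta\colon\Z^2\to\A$, over a finite alphabet $\A$, by
$$
\eta(x,y)=\bigl(\min\{\ell(x),2\},\,a(x),\,c(x);\ \min\{\ell'(y),2\},\,b(y);\ h(x,y),\,s(x,y),\,v(x,y)\bigr).
$$
The first three entries can be copied from $\eta(x,y-1)$ and the next two from $\eta(x-1,y)$. These entries show if the row or the column has level $0$, and they determine the signals on a line of level $0$. Lemma~\ref{lem:rule} determines the signals on the other lines. Hence there is a map $\Phi\colon\A^2\to\A$ such that
\begin{equation}\label{eq:local}
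\eta(x,y)=\Phi\bigl(\eta(x-1,y),\eta(x,y-1)\bigr)\quad\text{for all }(x,y)\in\Z^2.
\end{equation}

The remaining properties of $\eta$ all come from one comparison:

\begin{lemma}\label{lem:window}
Let $k\geq2$ and let $z,z'\in\Z^2$ satisfy $z'-z\in\Lambda_k$. Assume that each $k$-high line meeting $z+Q_k$ has the same labels as its translate by $z'-z$. Assume also that for each $u\in Q_k$,
\begin{enumerate}
\item $h(z+u)=h(z'+u)$ if $z+u$ lies on a $k$-high row;
\item $v(z+u)=v(z'+u)$ if $z+u$ lies on a $k$-high column.
\end{enumerate}
Then for every $u\in Q'_k$, the symbols $\eta(z+u)$ and $\eta(z'+u)$ agree, except possibly in the entry $s$ when $z+u$ lies on a $k$-high row.
\end{lemma}

\begin{proof}
The first five entries agree by Lemma~\ref{lem:lines}(1) and the assumption on the labels. The signals $h$ and $v$ on $k$-high lines agree by assumption. So consider an evaluation of level less than $k$ at $z+u$, along with the corresponding evaluation at $z'+u$. By Lemma~\ref{lem:lines}(1), the two chains are translates of each other until they end or reach level at least $k$. By Lemma~\ref{lem:chain}, this part of the first chain lies in $z+Q_k$.

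We show that corresponding evaluations have equal values, working backwards along this part of the chain. At level at least $k$, this is assumption (1) or (2). At level $0$, it follows from Lemma~\ref{lem:lines}(1). At any other level, the called evaluations, if there are any, have equal values by induction, and so the lines selected in~\eqref{eq:row} or~\eqref{eq:column} are translates of each other. If the selected line is not $k$-high, then it has the same labels as its translate by Lemma~\ref{lem:lines}(1). If it is $k$-high, then it is the line carrying the called evaluation. It therefore meets $z+Q_k$, and has the same labels as its translate by assumption.
\end{proof}

For $t\in\Z$, let $\eta_t\in\A^\Z$ be the diagonal $\eta_t(n)=\eta(n,t-n)$, and let $X$ be the orbit closure of $\eta_0$. Define a block code $\varphi$ of range $1$ on $\A^\Z$ by $\varphi(\xi)_n=\Phi(\xi_{n-1},\xi_n)$. By~\eqref{eq:local}, we have $\varphi(\eta_t)=\eta_{t+1}$ for all $t$.

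\begin{theorem}\label{th:main}
The shift $X$ is a regular Toeplitz shift with $\varphi(X)=X$, and there is a constant $C$ such that $P_X(n)\leq Cn^2$ for all $n\geq1$. Moreover, there are points $\xi^{(1)},\xi^{(2)}\in X$ that differ exactly at the position $0$ and satisfy $\varphi(\xi^{(1)})=\varphi(\xi^{(2)})$.
\end{theorem}

\begin{proof}
Set $q_k=A_{k+2}B_{k+2}$. This is the index of $\Lambda_k$ in $\Z^2$, and $(q_k,-q_k)\in\Lambda_k$.

\subsection*{Step 1 (Minimality and invariance)}
Since $Q_k$ meets no $k$-high line, Lemma~\ref{lem:window} with $z=0$ gives
\begin{equation}\label{eq:periodic}
\eta(u+\lambda)=\eta(u)\quad\text{for all }u\in Q'_k\text{ and }\lambda\in\Lambda_k.
\end{equation}
Thus the position $n$ of $\eta_0$ is $q_k$-periodic once $|n|\leq5^{k-1}/4$, and $\eta_0$ is Toeplitz.

Fix $t\in\Z$. As $A_{k+2}$ and $B_{k+2}$ are coprime, there is an integer $m$ such that $(m,-m-t)\in\Lambda_k$. By~\eqref{eq:periodic}, we have $\eta_0(n+m)=\eta_t(n)$ whenever $(n,t-n)\in Q'_k$. Letting $k\to\infty$ shows that $\eta_t\in X$. In particular $\varphi(\eta_0)\in X$, and so $\varphi(X)\subset X$. Equality holds by minimality.

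\subsection*{Step 2 (Regularity)}
Choose $n$ uniformly at random modulo $q_k$. By the Chinese Remainder Theorem, $z=(n,-n)$ is uniformly distributed modulo $\Lambda_k$. For $2\leq j\leq k$, let $E_j$ be the event that $z+Q_j$ meets no $j$-high line. It depends only on $z$ modulo $A_j\Z\times B_j\Z$. If $E_j$ occurs, then Lemma~\ref{lem:window} shows that $\eta(z+\lambda)=\eta(z)$ for all $\lambda\in\Lambda_j$, and so $n$ is a $q_k$-periodic position of $\eta_0$.

Condition on $z$ modulo $A_{j-1}\Z\times B_{j-1}\Z$. This determines $E_2,\dots,E_{j-1}$, along with the positions relative to $z$ of the lines of level at least $j-1$. At most two such columns meet $z+Q_j$, and each is $j$-high with conditional probability $1/5$. At most two such rows meet $z+Q_j$, and each is $j$-high with conditional probability at most $1/4$. So $E_j$ fails with conditional probability at most $9/10$. It follows that the $q_k$-periodic positions have density at least $1-(9/10)^{k-1}$, and $\eta_0$ is regular.

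\subsection*{Step 3 (Counting words)}
Given $n\geq1$, let $k\geq2$ be the least integer with $5^{k-1}/4\geq n$, so that $5^k\leq100n$. Every word of length $n$ in $X$ occurs in $\eta_0$, and hence can be read from the pattern of $\eta$ on $z+Q'_k$ for some $z$. By Lemma~\ref{lem:window}, this pattern is determined by the class of $z$ modulo $\Lambda_k$, together with the labels of the $k$-high lines meeting $z+Q_k$ and the signals that these lines carry in $z+Q_k$.

Fix the class of $z$. By Lemma~\ref{lem:lines}(2), there is at most one such row and at most one such column, and so there are at most $2^3$ choices for their labels. By Lemma~\ref{lem:rule}, the signals on a $k$-high line can only change immediately after it crosses a line of level at least $k-1$. There are at most two such crossings on each of our lines in $z+Q_k$, and their positions relative to $z$ are determined by the class of $z$. This leaves at most $4^3$ choices for the signals on the row and at most $2^3$ for the signal on the column. Therefore
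$$
P_X(n)\leq2^{12}q_k\leq2^{12}\cdot5^4\cdot(100n)^2.
$$

\subsection*{Step 4 (Two points with the same image)}
Fix $k\geq2$ and set $m=k+2$. Choose a row $y$ of level $m+1$, and for $r\in\{1,2\}$ choose a column $x_r$ of level $m+r$. Put
$$
z_r=(x_r-2A_m,\,y).
$$
The columns $x_r-2A_m$ and $x_r-3A_m$ have level $m$. In particular, $z_2-z_1\in\Lambda_k$. The columns $x_r\pm A_m$ also have level $m$, and so the definition of the labels gives
$$
(a,c)(x_r-2A_m)=(0,0),\qquad(a,c)(x_r-3A_m)=(0,r-1).
$$
By Lemma~\ref{lem:lines}(2), the row and the column through $z_r$ are the only $k$-high lines meeting $z_r+Q_k$, and their labels do not depend on $r$.

We compute their signals. Let $|t|\leq5^{k-1}/2$, and note that $|t|<B_{m-1}<A_m$. At the site $z_r+(t,0)$, the column $x^*$ in~\eqref{eq:row} is $x_r-3A_m$ if $t\leq0$ and is $x_r-2A_m$ if $t>0$. Both have level $m$, which is less than the level of the row. Hence
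$$
h(z_r+(t,0))=0,\qquad
s(z_r+(t,0))=\begin{cases}r-1&\text{if }t\leq0,\\0&\text{if }t>0.\end{cases}
$$
At the site $z_r+(0,t)$, the row $y^*$ in~\eqref{eq:column} is $y-B_{m-1}$ if $t\leq0$ and is $y$ if $t>0$. Since $h(z_r)=0$, in both cases $y^\circ=y-B_{m-1}$, and so $v(z_r+(0,t))=b(y-B_{m-1})=1$.

Thus the hypotheses of Lemma~\ref{lem:window} hold, and for $u\in Q'_k$,
\begin{equation}\label{eq:ray}
\eta(z_1+u)\neq\eta(z_2+u)\quad\text{if and only if}\quad u=(t,0)\text{ with }t\leq0.
\end{equation}
Define $\xi^{(r,k)}\in\A^\Z$ by $\xi^{(r,k)}_n=\eta(z_r+(n,-n))$. This is a shift of a diagonal of $\eta$, and so it lies in $X$ by Step~1. By~\eqref{eq:local}, we have $\varphi(\xi^{(r,k)})_n=\eta(z_r+(n,1-n))$. The ray in~\eqref{eq:ray} contains $(n,-n)$ only for $n=0$, and it contains no site of the form $(n,1-n)$. Therefore, on the interval $|n|\leq5^{k-1}/4-1$, the points $\xi^{(1,k)}$ and $\xi^{(2,k)}$ differ exactly at $0$ and their images agree. Taking limits along a common subsequence of $k$ produces $\xi^{(1)}$ and $\xi^{(2)}$.
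\end{proof}

It remains to deduce the two statements from the introduction. We keep the notation of Theorem~\ref{th:main}.

\begin{proof}[Proof of Theorem~\ref{th:example}]
Insert $R-1$ copies of a new symbol $*$ after each letter of $\eta_0$. The result is a regular Toeplitz sequence, and its orbit closure $X_R$ consists of the shifts of the points of $X$ spaced out in the same way. Thus $P_{X_R}(n)\leq R\cdot P_X(\lceil n/R\rceil)$, and so $\limsup_{n\to\infty}P_{X_R}(n)/n^2\leq C/R$. Consider the code that fixes $*$ and replaces any other letter $\xi_n$ by $\Phi(\xi_{n-R},\xi_n)$. It is an endomorphism of $X_R$ of range $R$, and it identifies the spaced copies of $\xi^{(1)}$ and $\xi^{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
For the second statement, compose a factor map $X\to Y$ with a factor map $Y\to X$. The composition is injective by Theorem~\ref{th:lower}, and so the first map is a conjugacy.

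For the first statement, let $X$ be the shift of Theorem~\ref{th:main}. Let $Z=X\times\Z/3\Z$, viewed as a subshift by identifying $(\xi,j)$ with the sequence $(\xi_n,n+j)_{n\in\Z}$. The sequence $(\eta_0,0)$ is Toeplitz. Since $q_k$ is coprime to $3$, it follows from~\eqref{eq:periodic} that its orbit closure contains $(\eta_0,j)$ for every $j$, and hence is all of $Z$. Define a block code $\pi$ on $Z$ by
$$
\pi(\xi,j)_n=\begin{cases}(\varphi(\xi)_n,\,n+j,\,\xi_n)&\text{if }n+j=0\text{ in }\Z/3\Z,\\(\varphi(\xi)_n,\,n+j,\,*)&\text{otherwise,}\end{cases}
$$
and let $Y=\pi(Z)$. Block codes take Toeplitz sequences to Toeplitz sequences, and so $Y$ is a Toeplitz shift. Moreover, $P_Y(n)\leq P_Z(n+1)\leq3P_X(n+1)=O(n^2)$. Since $\varphi$ is onto, deleting the third entry defines a factor map from $Y$ to $Z$. Thus $Y$ and $Z$ are factors of each other.

Suppose that $\psi\colon Y\to Z$ is a conjugacy. Then $\theta=\psi\circ\pi$ is an endomorphism of $Z$. Since $\xi^{(1)}$ and $\xi^{(2)}$ differ exactly at $0$ and have the same image under $\varphi$,
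$$
\theta(\xi^{(1)},j)=\theta(\xi^{(2)},j)\quad\text{if and only if}\quad j\neq0.
$$
By Lemma~\ref{lem:commute}, $\theta$ commutes with the automorphism $\tau(\xi,j)=(\xi,j+1)$. Applying $\tau$ to the equality for $j=2$ gives the equality for $j=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aus} J.~Auslander. Endomorphisms of minimal sets. \emph{Duke Math. J.} \textbf{30} (1963), 605--614.

\bibitem{CQY} E.~M.~Coven, A.~Quas and R.~Yassawi. Computing automorphism groups of shifts using atypical equivalence classes. \emph{Discrete Anal.} (2016), Paper No.~3.

\bibitem{CK} V.~Cyr and B.~Kra. The automorphism group of a minimal shift of stretched exponential growth. \emph{J. Mod. Dyn.} \textbf{10} (2016), 483--495.

\bibitem{CK2} V.~Cyr and B.~Kra. The automorphism group of a shift of subquadratic growth. \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016), 613--621.

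\bibitem{DDMP} S.~Donoso, F.~Durand, A.~Maass and S.~Petite. On automorphism groups of low complexity subshifts. \emph{Ergodic Theory Dynam. Systems} \textbf{36} (2016), 64--95.

\bibitem{DDMP2} S.~Donoso, F.~Durand, A.~Maass and S.~Petite. On automorphism groups of Toeplitz subshifts. \emph{Discrete Anal.} (2017), Paper No.~11.

\bibitem{Dow} T.~Downarowicz. The royal couple conceals their mutual relationship: a noncoalescent Toeplitz flow. \emph{Israel J. Math.} \textbf{97} (1997), 239--251.

\bibitem{Dow2} T.~Downarowicz. Survey of odometers and Toeplitz flows. In \emph{Algebraic and topological dynamics}, Contemp. Math. \textbf{385}, Amer. Math. Soc., 2005, 7--37.

\bibitem{Dur} F.~Durand. Linearly recurrent subshifts have a finite number of non-periodic subshift factors. \emph{Ergodic Theory Dynam. Systems} \textbf{20} (2000), 1061--1078.

\bibitem{Esp} B.~Espinoza. Symbolic factors of $\mathcal{S}$-adic subshifts of finite alphabet rank. \emph{Ergodic Theory Dynam. Systems} \textbf{43} (2023), 1511--1547.

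\bibitem{Hed} G.~A.~Hedlund. Endomorphisms and automorphisms of the shift dynamical system. \emph{Math. Systems Theory} \textbf{3} (1969), 320--375.

\bibitem{Kari} J.~Kari. The nilpotency problem of one-dimensional cellular automata. \emph{SIAM J. Comput.} \textbf{21} (1992), 571--586.

\bibitem{MH} M.~Morse and G.~A.~Hedlund. Symbolic dynamics. \emph{Amer. J. Math.} \textbf{60} (1938), 815--866.

\bibitem{PW} W.~Parry and P.~Walters. Minimal skew-product homeomorphisms and coalescence. \emph{Compositio Math.} \textbf{22} (1970), 283--288.

\bibitem{Rob} R.~M.~Robinson. Undecidability and nonperiodicity for tilings of the plane. \emph{Invent. Math.} \textbf{12} (1971), 177--209.

\end{thebibliography}

\end{document}
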